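# Secant varieties to osculating varieties of Veronese embeddings of $\mathbb P^n$: the case of many points

Claude

*Autonomous unpublished manuscript*

**ABSTRACT:** Bernardi, Catalisano, Gimigliano and Idà conjectured that the secant varieties $\sigma_s(O_{k,n,d})$ of the $k$-osculating variety to the $d$-uple embedding of $\mathbb P^n$ are defective only when generic fat points force them to be, and they proved this for $n=2$. We prove the conjecture in every $\mathbb P^n$, for all $k$ and $d$, apart from finitely many values of $s$ which depend on $n$ alone. More precisely, for $k\ge2$ an exact formula gives $\dim\sigma_s(O_{k,n,d})$ in terms of fat points as soon as $s\ge(36n^4)^n$, and for every $s$ as soon as $d\ge 36n^4(k+n+1)$. Nine points in $\mathbb P^5$ show that some restriction is necessary.

## Introduction.

Let $V_{n,d}\subset\mathbb P^N$, $N=\binom{n+d}{n}-1$, be the $d$-uple Veronese embedding of $\mathbb P^n$. Let $O_{k,n,d}$ be its $k$-osculating variety, with $d\ge k+2$, and let $\sigma_s(O_{k,n,d})$ be the closure of the union of the spans of $s$ points of $O_{k,n,d}$. This variety parameterizes the forms $L_1^{d-k}F_1+\dots+L_s^{d-k}F_s$, with $\deg L_i=1$ and $\deg F_i=k$, and their limits.

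By [BCGI1], its codimension is $h^0(\mathcal I_Y(d))$, where $Y$ is a 0-dimensional scheme supported at $s$ generic points, with
$$X:=\bigcup_{i=1}^s(k+1)P_i\ \subset\ Y\ \subset\ T:=\bigcup_{i=1}^s(k+2)P_i,\qquad \deg Y=\deg X+ns .$$
For the plane the following is known ([BCGI2], Theorem 3.5).

**Theorem 0.1.** *(Bernardi–Catalisano–Gimigliano–Idà) For $n=2$, the variety $\sigma_s(O_{k,n,d})$ is defective exactly when*

*(i) $h^1(\mathcal I_X(d))>\max\{0,\deg Y-N-1\}$, or*

*(ii) $h^0(\mathcal I_T(d))>\max\{0,N+1-\deg Y\}$.*

The same paper proposes:

**Conjecture 2a.** *Theorem 0.1 holds for every $n$.*

The conjecture can be put in another form. The inclusions $X\subset Y\subset T$ give
$$\operatorname{codim}\sigma_s(O_{k,n,d})\ \ge\ \max\{\,h^0(\mathcal I_X(d))-ns,\ \ h^0(\mathcal I_T(d))\,\}.\tag{$*$}$$
Conditions (i) and (ii) say that the first, respectively the second, term on the right exceeds the expected codimension $\max\{0,N+1-\deg Y\}$. Hence equality in $(*)$ implies Conjecture 2a, as well as the weaker Conjecture 2b of [BCGI2]. It also gives the value of the defect.

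For $k=1$ the classification of the defective cases was reduced to $d=3$ in [BCGI2] and completed in [AV]. The only ones with $d\ge3$ have $d=3$ and $s=n=2,3,4$. They satisfy (ii), because of the triple hyperplane through the points. So we may assume $k\geq2$.

Several ranges of $(k,n,d,s)$ are treated in [BCGI1]. The general theorem of [BlC] shows that a defective $s$ lies within $\delta$ of $(N+1)/\delta$, where $\delta=\binom{k+n}{n}+n$.

Our main result holds in every dimension, and its bound on $s$ involves neither $k$ nor $d$.

**Theorem 0.2.** *Let $n\ge2$, $k\ge2$ and $d\ge k+2$. Assume that*
$$s\ge(36n^4)^n\qquad\text{or}\qquad d\ge36n^4(k+n+1).$$
*Then*
$$\dim\sigma_s(O_{k,n,d})=N-\max\{\,h^0(\mathcal I_X(d))-ns,\ \ h^0(\mathcal I_T(d))\,\}.$$
*In particular, Conjectures 2a and 2b hold in these cases.*

Along the way we obtain the same formula in three other ranges:

- when $\sigma_{s+n-1}(O_{k,n,d})\ne\mathbb P^N$ (Corollary 2.4);
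- when $s\ge\frac32\binom{k+n}{n-1}^2$ (Proposition 3.2);
- when $\binom{n+d}{n}\ge\binom{n+k+1}{n}^3$, in particular for all $n$ and $s$ when $d\ge(k+2)^3$ (Corollary 3.3).

The hypothesis of Theorem 0.2 cannot be dropped: for $n=5$ and $s=9$ the formula fails for infinitely many $k$, and Conjecture 2a fails for nine of them (Proposition 5.1). We do not classify the exceptions for the remaining values of $s$, and we do not expect our constants to be sharp.

The proof goes as follows. If $(*)$ is strict, then some form of degree $d$ has multiplicity at least $k+1$ along a curve through each $P_i$, and $s$ is almost large enough for $\sigma_s$ to fill $\mathbb P^N$ (Section 2). For bounded $k$, a dimension count bounds $s$ (Section 3). For large $k$, almost filling requires about $(d/k)^n$ points. The key step, Theorem 4.3, shows that multiple curves can pass through at most about $(1-\frac1n)(d/k)^n$ generic points.

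Several ideas come from earlier work. Contact loci, and their growth with $s$, are studied in [CC], [BBC] and [CM]. The link between degenerate osculating behaviour and fundamental forms which are cones is in [DI]. The stationarity arguments follow the pattern of Ådlandsvik and Nenashev, as developed in [BlC]. Differentiating a divisor with respect to one of its multiple points is a standard tool (see [EKL]). Splitting off several hyperplanes at once is a form of the Horace method, used for Waldschmidt constants of points in [DSS].

## Section 1: Preliminaries and Notations.

We work over $\mathbb C$. Theorem 0.2 concerns generic ranks of matrices defined over $\mathbb Z$, so it then holds over any algebraically closed field of characteristic 0. Throughout, $k\ge2$ and $m:=k+1$.

**1.1 Notations.**

(i) Let $S=\mathbb C[z_1,\dots,z_n]$ and $D=\mathbb C[\partial/\partial z_1,\dots,\partial/\partial z_n]$, with graded pieces $S_j$ and $D_j$. We identify the forms of degree $d$ on $\mathbb P^n$ with the space $R$ of polynomials of degree $\le d$ on $\mathbb A^n$. An operator $F\in D_k$ is also a form of degree $k$ on $S_1$, and $F\ell^m=m!\,F(\ell)\,\ell$ for $\ell\in S_1$.

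(ii) If $f$ has multiplicity $\ge m$ at $P$, then $f_P\in S_m$ denotes the part of degree $m$ of its Taylor expansion at $P$.

(iii) For $w\in S_m$ we set $U(w):=D_kw\subset S_1$. This is the smallest subspace $U$ such that $w\in\operatorname{Sym}^mU$. The operators $F\in D_k$ with $Fw=0$ form a subspace of codimension $\dim U(w)$.

(iv) Let $\Omega:=\mathbb A^n\times D_k$. We say that $f\in R$ is *adapted* to $(P,F)\in\Omega$ if $\operatorname{mult}_Pf\ge m$ and $Ff_P=0$. For $F\neq0$ these conditions define a scheme of degree $\binom{k+n}{n}+n$ between $mP$ and $(m+1)P$. The affine group acts on $R$ and on $\Omega$, preserving adaptedness.

(v) For $\omega=(\omega_1,\dots,\omega_s)\in\Omega^s$, with $\omega_i=(P_i,F_i)$, we denote by $M(\omega)\subset R$ the space of polynomials adapted to all the $\omega_i$. For generic $\omega$, the union of the $s$ corresponding schemes is $Y$, so $M(\omega)=(I_Y)_d$.

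**Remark 1.2.** We recall why $Y$ computes the codimension (see [BCGI1]). The affine cone over $\sigma_s(O_{k,n,d})$ is the closure of the image of
$$\pi:(\mathbb A^n\times D_{\le k})^s\to R^*,\qquad \pi\big((P_i,\Phi_i)_i\big)(f)=\sum_i(\Phi_if)(P_i).$$
Let $F_i$ be the part of order $k$ of $\Phi_i$. A polynomial $f$ annihilates the derivatives of $\pi$ with respect to $\Phi_i$ if and only if $\operatorname{mult}_{P_i}f\ge m$. In that case it annihilates the derivatives with respect to $P_i$ if and only if $F_if_{P_i}=0$. So the annihilator of the image of $d\pi$ is $M(\omega)$.

**Lemma 1.3.** *If $f$ has multiplicity $\ge m$ along a variety $\Gamma$ and $P\in\Gamma$, then the linear forms in $U(f_P)$ vanish on the Zariski tangent space $T_P\Gamma$.*

*Proof:* For $F\in D_k$, the polynomial $Ff$ vanishes on $\Gamma$, and its linear part at $P$ is $Ff_P$. $\square$

**Definition 1.4.** We call $(k,n,d,s)$ *exceptional* if $(*)$ is strict, that is, if
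$$h^0(\mathcal I_Y(d))>h^0(\mathcal I_X(d))-ns\qquad\text{and}\qquad h^0(\mathcal I_Y(d))>h^0(\mathcal I_T(d)).$$

Since $\Omega^s$ is irreducible and $M(\omega)$ is symmetric in the $\omega_i$, the generic value of an invariant attached to the $i$-th point does not depend on $i$. We use this fact under the words "by symmetry".

## 2. On the contact loci.

For a subspace $M\subset R$, let $C(M)\subset\Omega$ be the closed set of pairs to which all the elements of $M$ are adapted.

Let $\Omega^\circ\subset\Omega^s$ be the open set where $\dim M(\omega)$ is minimal. On it, $\omega\mapsto M(\omega)$ is a morphism to a Grassmannian, whose fiber over a point $M$ of the image is $C(M)^s\cap\Omega^\circ$. For generic $\omega$ the fiber through $\omega$ is smooth at $\omega$. Hence $C(M(\omega))$ has a unique irreducible component $C_i$ through each $\omega_i$.

**Definition 2.1.** For generic $\omega\in\Omega^s$, let $\Gamma_i(\omega)\subset\mathbb A^n$ be the closure of the projection of $C_i$. By symmetry its dimension does not depend on $i$, and we denote it by $\gamma_s$.

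The variety $\Gamma_i(\omega)$ is irreducible and contains $P_i$. Every $f\in M(\omega)$ has multiplicity $\ge m$ along it. In particular, $\gamma_s=n$ if and only if $\sigma_s(O_{k,n,d})=\mathbb P^N$.

**Lemma 2.2.** *If $(k,n,d,s)$ is exceptional, then $1\le\gamma_s\le n-2$. In particular $n\ge3$.*

*Proof:* By Remark 1.2, the fiber of $\pi$ through a generic point is smooth there, of dimension
$$\deg Y-(N+1)+h^0(\mathcal I_Y(d))=h^1(\mathcal I_Y(d)).$$
The part of this fiber on which $P_1,\dots,P_s$ are fixed is an affine space of dimension $h^1(\mathcal I_X(d))$. We have
$$h^1(\mathcal I_Y(d))-h^1(\mathcal I_X(d))=h^0(\mathcal I_Y(d))-h^0(\mathcal I_X(d))+ns>0,$$
so some $P_i$ moves along the fiber. Near our point the image of $d\pi$ is constant on the fiber, because it is the tangent space to the cone at the image point. So $M(\omega)$ is constant, $\omega_i$ moves inside $C_i$, and $\gamma_s\ge1$.

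Now fix generic $P_1,\omega_2,\dots,\omega_s$. Let $W\subset S_m$ be the space of the forms $f_{P_1}$, where $f\in R$ is adapted to $\omega_2,\dots,\omega_s$ and $\operatorname{mult}_{P_1}f\ge m$. For generic $F_1$ we have
$$\{f_{P_1}: f\in M(\omega)\}=\{w\in W: F_1w=0\}.$$
This space is nonzero by symmetry, since $M(\omega)\ne(I_T)_d$.

If $\gamma_s\ge n-1$, then by Lemma 1.3 it is spanned by the $m$-th power of a linear form. Thus a generic hypersurface of degree $k$ in $\mathbb P(S_1)$ meets the closed set $\{[\ell]:\ell^m\in W\}$ in exactly one point. This is impossible: a generic hypersurface of degree $k$ misses a finite set, and it meets a curve in at least $k\ge2$ distinct points. $\square$

For $n=2$ the lemma gives another proof of Theorem 0.1 when $k\ge 2$.

**Proposition 2.3.** *Let $n\ge3$. Then $\gamma_{s+1}\ge\gamma_s$, and the inequality is strict if $0<\gamma_s<n$.*

*Proof:* Adding a pair $\omega_{s+1}$ makes $M$ smaller and $C(M)$ larger. Hence
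$$\Gamma_1(\omega_1,\dots,\omega_s)\subset\Gamma_1(\omega_1,\dots,\omega_{s+1}).$$
Assume $0<\gamma_s=\gamma_{s+1}<n$. Then these two varieties coincide. The second one is symmetric in $\omega_2,\dots,\omega_{s+1}$, so the first one does not change when any one of $\omega_2,\dots,\omega_s$ is replaced by a new generic pair.

Replacing them one at a time, we obtain the following. For generic $\omega_1=(P_1,F)$ there are a variety $\Gamma$ and a dense open set $\mathcal O\subset\Omega^{s-1}$ such that
$$\Gamma_1(\omega_1,\omega')=\Gamma\qquad\text{for all }\omega'\in\mathcal O .$$
Take $P_1$ as the origin, fix a generic $\omega'\in\mathcal O$, and set $M=M(\omega_1,\omega')$. There are two cases.

*Case 1: $M=(I_T)_d$.* Then $M$ does not depend on $F$, and $C(M)$ contains the irreducible set $\{P_1\}\times D_k$. This set passes through $\omega_1$, so it lies in $C_1$. It follows that $C_1$ is the same for all generic $F$, and that $\Gamma$ depends on $P_1$ only. Therefore $\Gamma$ is invariant under $GL_n$. So it is $\{P_1\}$ or $\mathbb A^n$, a contradiction.

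*Case 2: $M\ne(I_T)_d$.* Choose $f\in M$ with $w:=f_{P_1}\ne0$, and set $U=U(w)$ and $u=\dim U\geq 1$. Let $A\subset S_1$ be the annihilator of $T_{P_1}\Gamma$. Then $U\subset A$ by Lemma 1.3, and $\dim A\le n-1$. Consider the closed sets
$$G_0=\{g\in GL_n: F(gw)=0\},\qquad G_1=\{g\in GL_n: gU\subset A\}.$$
Both contain the identity. The set $G_0$ is defined by the vanishing of $(g^{-1}F)w\in U$, hence by $u$ equations. The set $G_1$ is irreducible of codimension $u(n-\dim A)$.

If $g\in G_0$ lies in a suitable Zariski neighbourhood of the identity, then $g\omega'\in\mathcal O$ and $gf\in M(\omega_1,g\omega')$. So $gf$ has multiplicity $\ge m$ along $\Gamma$, and $g\in G_1$ by Lemma 1.3. Thus a component of $G_0$ lies in $G_1$. Comparing codimensions, we get $\dim A=n-1$ and $G_1\subset G_0$.

In particular $F$ kills the $GL(A)$-orbit of $w$, which spans the irreducible module $\operatorname{Sym}^mA$. So the form $F$ vanishes on the hyperplane $A\subset S_1$. But a generic form of degree $k\ge2$ in $n\ge3$ variables has no linear factor. $\square$

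Lemma 2.2 and Proposition 2.3 give:

**Corollary 2.4.** *If $(k,n,d,s)$ is exceptional, then $\sigma_{s+n-1}(O_{k,n,d})=\mathbb P^N$, hence*
$$\binom{n+d}{n}\le(s+n-1)\left(\binom{k+n}{n}+n\right).\tag{1}$$
*For given $k,n,d$, at most $n-2$ values of $s$ are exceptional.*

## 3. On Conjecture 2a. The case of bounded $k$.

Set $\rho:=\dim S_m=\binom{k+n}{n-1}$, and let $P_1,\dots,P_s$ be generic. For $I\subset\{1,\dots,s\}$ let
$$V_I:=\{f\in(I_X)_d:\ f_{P_i}=0\text{ for all }i\in I\}.$$
By symmetry $\dim V_I$ depends only on $|I|$. For $0\le j\le s-1$, let $a_j$ be the amount by which it drops when $|I|$ goes from $j$ to $j+1$. Then
$$a_0+\dots+a_{s-1}=h^0(\mathcal I_X(d))-h^0(\mathcal I_T(d)).$$

**Lemma 3.1.** *We have $\rho\ge a_0\ge\dots\ge a_{s-1}\ge0$. If $a_j=a_{j+1}$, then $a_j=0$ or $a_j=\rho$.*

*Proof:* For $I\subset\{1,\dots,s-1\}$, the space $W_I:=\{f_{P_s}:f\in V_I\}\subset S_m$ has dimension $a_{|I|}$. Moreover $W_J\subset W_I$ when $I\subset J$. This gives the inequalities.

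Assume $a_j=a_{j+1}$. Then $W_I=W_J$ whenever $I\subset J$, $|I|=j$ and $|J|=j+1$. These inclusions connect all the subsets of $\{1,\dots,s-1\}$ with $j$ or $j+1$ elements. So all such subsets give the same space $W=W(P_1,\dots,P_s)$.

Fix $i<s$ and choose such a subset $J$ with $|J|=j+1$ and $i\in J$. As the points vary, the spaces $V_J$ form a vector bundle. Let $f$ be a local section, and let $f'$ be its derivative with respect to a coordinate of $P_i$. Differentiating the equations of $V_J$, we see that $f'$ satisfies the same conditions at the other points, and has multiplicity $\ge m$ at $P_i$. Thus $f'\in V_{J\setminus\{i\}}$, and
$$(f_{P_s})'=(f')_{P_s}\in W_{J\setminus\{i\}}=W .$$
So the subbundle $W$ of the trivial bundle with fiber $S_m$ is stable under differentiation with respect to $P_i$. Hence it does not depend on $P_i$.

It follows that $W$ depends on $P_s$ only, so it is invariant under the group $GL_n$ of affine maps fixing $P_s$. Since $S_m$ is irreducible, $W=0$ or $W=S_m$. $\square$

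**Proposition 3.2.** *If $(k,n,d,s)$ is exceptional, then $s<\frac32\rho^2$.*

*Proof:* By Lemma 2.2, $n\ge3$. Set $y:=h^0(\mathcal I_Y(d))-h^0(\mathcal I_T(d))>0$, and let $p$ be the number of nonzero $a_j$. By Lemma 3.1, the $a_j$ strictly between $0$ and $\rho$ are distinct. Together with Definition 1.4, this gives
$$p\rho-\tfrac12\rho^2<\sum_ja_j<y+ns.\tag{2}$$

The pairs $(\omega,f)$ with $\omega\in\Omega^\circ$ and $f\in M(\omega)$ form a vector bundle over $\Omega^\circ$. By symmetry, the generic (and maximal) value $u$ of $\dim U(f_{P_i})$ on this bundle does not depend on $i$. We have $u\ge1$ because $y>0$, and $u\le n-1$ by Lemmas 1.3 and 2.2.

Keep the $P_i$ fixed and let the $F_i$ vary. The pairs $(\omega,f)$ then form an irreducible variety of dimension $s\dim D_k+h^0(\mathcal I_Y(d))$. Let $\Sigma\subset(I_X)_d$ be its image under $(\omega,f)\mapsto f$. By 1.1 (iii), the generic fiber has dimension at most $s(\dim D_k-u)$. So
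$$\dim\Sigma\ge h^0(\mathcal I_Y(d))+su .$$

The linear map $f\mapsto(f_{P_1},\dots,f_{P_p})$ on $(I_X)_d$ has kernel $(I_T)_d$, because $a_j=0$ for $j\ge p$. Hence the image of $\Sigma$ has dimension at least $y+su$. On the other hand, the forms $w\in S_m$ with $\dim U(w)\le u$ make up a variety of dimension at most $u\psi(u)$, where
$$\psi(u):=\frac1u\binom{m+u-1}{m}+n-u .$$
Therefore $y+su\le pu\psi(u)$. The function $\psi$ is nondecreasing (Appendix, A.1), so
$$s<p\,\psi(n-1)\qquad\text{and}\qquad y+ns\le\frac nu(y+su)\le np\,\psi(n-1).$$
Combining the second inequality with (2), we get $p\big(\rho-n\psi(n-1)\big)<\frac12\rho^2$. By A.1 we have $\psi(n-1)\le3\big(\rho-n\psi(n-1)\big)$. The first inequality now gives $s<\frac32\rho^2$. $\square$

Since $\rho\ge n$, in an exceptional case we have
$$s+n-1<2\rho^2.\tag{3}$$

**Corollary 3.3.** *If $\binom{n+d}{n}\ge\binom{n+k+1}{n}^3$, then equality holds in $(*)$ for every $s$. This is the case for every $n$ when $d\ge(k+2)^3$.*

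*Proof:* Let $r=\binom{k+n}{n}$, so that $r\ge n$ and $r+\rho=\binom{n+m}{n}$. In an exceptional case, (1) and (3) give
$$\binom{n+d}{n}<4\rho^2r\le\tfrac{16}{27}(r+\rho)^3 .$$
For the last assertion, if $d\ge(m+1)^3$ then $1+d/j\ge(1+m/j)^3$ for all $j\ge1$. Now take the product over $j=1,\dots,n$. $\square$

## 4. On Conjecture 2a. The general case.

We now bound the number of generic points which can lie on multiple curves of a hypersurface. The hypersurface is allowed to depend on auxiliary parameters, because new ones appear at each step of the induction. In Definition 4.1 and Theorem 4.3, the integers $n,s,m\ge1$ and $d\ge0$ are arbitrary.

**Definition 4.1.** Let $z\in\mathbb A^n$ and $\omega_i=(P_i,\xi_i)\in\mathbb A^n\times\mathbb A^b$, for some $b\geq0$. A *family of type $(n,s,d,m)$* is a nonzero polynomial $f(z;\omega_1,\dots,\omega_s)$ such that:

(a) $f$ has degree $\le d$ in $z$;

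(b) $f$ is invariant under the permutations of $\omega_1,\dots,\omega_s$;

(c) for generic $\omega$, the *$m$-fold locus* $\{z:\operatorname{mult}_zf(\,\cdot\,;\omega)\ge m\}$ contains each $P_i$ and has positive dimension there.

**Lemma 4.2.** *If $(k,n,d,s)$ is exceptional, there is a family of type $(n,s,d,k+1)$.*

*Proof:* The space $M(\omega)$ is the kernel of a matrix with polynomial entries, and it is nonzero for generic $\omega$. So there is a nonzero polynomial $f_0(z;\omega)$ with $f_0(\,\cdot\,;\omega)\in M(\omega)$ for all $\omega\in\Omega^s$.

Choose $\omega^*$ with distinct entries such that $f_0(\,\cdot\,;\omega^*)\ne0$. Choose a polynomial $h(\omega)$ which is $1$ at $\omega^*$ and $0$ at its other permutations. Then the sum over all permutations
$$f(z;\omega)=\sum_\sigma h(\sigma\omega)f_0(z;\sigma\omega)$$
is nonzero and symmetric, and $f(\,\cdot\,;\omega)\in M(\omega)$. It satisfies (c) because $\gamma_s\ge1$. $\square$

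We need the following well known fact.

(G) *A nonzero polynomial in $\nu\geq1$ variables with multiplicity $\ge m$ at $q^\nu$ generic points has degree $\ge qm$.*

Indeed, by semicontinuity we may specialize the points to a grid, which is a complete intersection of $\nu$ hypersurfaces of degree $q$ in $\mathbb P^\nu$. The $m$-th symbolic power of its ideal equals the ordinary power, so it is generated in degree $qm$.

**Theorem 4.3.** *If a family of type $(n,s,d,m)$ exists, then*
$$s\le\Big(1-\frac1n\Big)\Big(\frac dm+3n-3\Big)^n .$$

*Proof:* We use induction on $n$. For $n=1$ no family exists, since a nonzero polynomial in one variable has finitely many zeros. Let $n\ge2$, and assume that $f$ is a family which violates the inequality. We reach a contradiction in four steps.

*Step 1. The choice of the hyperplanes.* Set
$$\nu=n-1,\qquad \lambda=1/\nu^2,\qquad t=\lfloor d/m\rfloor+1,$$
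$$r_l=t\,(l/t)^\lambda\quad(0\le l\le t),\qquad q_l=\lceil r_l\rceil+3\nu-3\quad(1\le l\le t).$$
By Appendix, A.2,
$$\sum_{l=1}^tq_l^{\,\nu}\le\Big(1-\frac1n\Big)\Big(\frac dm+3n-3\Big)^n<s .$$
So we can choose disjoint sets $I_1,\dots,I_t\subset\{1,\dots,s\}$ with $|I_l|=q_l^{\,\nu}$. Let $H_l\subset\mathbb A^n$ be the hyperplane $z_n=l$. These hyperplanes are pairwise disjoint.

*Step 2. The specialization.* For each $l$ and each $i\in I_l$, substitute $P_i=(P_i',\,l+\varepsilon v_i)$ in $f$. Here $P_i'\in\mathbb A^{\nu}$, and $\varepsilon$ and the $v_i$ are new variables. Divide by the highest possible power of $\varepsilon$ and then set $\varepsilon=0$.

We obtain a nonzero polynomial $f^0(z;\theta)$, of degree $\le d$ in $z$, where $\theta$ denotes all the remaining parameters. For each $l$ it is invariant under the permutations of the triples $(P_i',v_i,\xi_i)$, $i\in I_l$.

Before we set $\varepsilon=0$, the $m$-fold loci are the fibers of a closed set over the space of the $(\varepsilon,\theta)$. For generic $(\varepsilon,\theta)$ the fiber has positive dimension at $P_i$. The local dimension of the fibers of a morphism is upper semicontinuous on the source, so the same holds at $\varepsilon=0$. Thus the $m$-fold locus $B_\theta$ of $f^0(\,\cdot\,;\theta)$ has positive dimension at $Q_i:=(P_i',l)\in H_l$, for all $i\in I_l$.

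Write
$$f^0=g\cdot\prod_{l=1}^t(z_n-l)^{b_l},\qquad\text{with } g_l:=g|_{z_n=l}\ne0\text{ for all }l .$$
The degree of $g$ in $z$ is at most $d':=d-\sum b_l$. Setting $x=d'/m\geq0$, we have
$$x+\sum_{l=1}^t\frac{b_l}m=\frac dm<t.\tag{4}$$

*Step 3. If $r_l>x$, then*
$$\frac{b_l}m\ge1-(1-\lambda)\frac x{r_l}.\tag{5}$$

For generic $\theta$, the dimension of $B_\theta\cap H_l$ at $Q_i$ is the same for all $i\in I_l$, by the invariance of $f^0$.

Suppose that this dimension is zero. Then through each $Q_i$, $i\in I_l$, there is an irreducible curve in $B_\theta$ which lies in none of the hyperplanes. The polynomial $g$ has multiplicity $\ge m$ at the generic point of this curve, hence also at $Q_i$. So $g_l$ has multiplicity $\ge m$ at $q_l^{\,\nu}$ generic points of $H_l$. By (G) we get $x\ge q_l\ge r_l$, against the assumption.

Hence $B_\theta\cap H_l$ has positive dimension at each $Q_i$, $i\in I_l$. If $b_l\ge m$, then (5) is clear, so assume $b_l<m$. At the points of $B_\theta\cap H_l$ the polynomial $g$ has multiplicity $\ge m-b_l$, and so does $g_l$.

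Give generic values to the parameters with index outside $I_l$. Then $g_l$ becomes a family of type $(\nu,\,q_l^{\,\nu},\,d',\,m-b_l)$, with auxiliary parameters $(v_i,\xi_i)$. For $\nu=1$ this is impossible. For $\nu\ge2$, the induction hypothesis and Bernoulli's inequality $1-\frac1\nu\le(1-\lambda)^\nu$ give
$$r_l+3\nu-3\le q_l\le(1-\lambda)\Big(\frac{d'}{m-b_l}+3\nu-3\Big).$$
So $r_l(m-b_l)\le(1-\lambda)d'$, which is (5).

*Step 4. The contradiction.* We have $0=r_0<r_1<\dots<r_t=t$ and $0\le x<t$. Let $j$ be the index such that $r_j\le x<r_{j+1}$. By (4), by (5) for $l>j$, and by Appendix, A.3,
$$t>x+(t-j)-x(1-\lambda)\sum_{l=j+1}^t\frac1{r_l}\ \ge\ t-j+x\,(j/t)^{1-\lambda},$$
with the convention $0^0=1$. Therefore
$$j>x\,(j/t)^{1-\lambda}\ge r_j\,(j/t)^{1-\lambda}=j,$$
which is absurd. $\square$

We can now prove the main result.

*Proof of Theorem 0.2:* Let $(k,n,d,s)$ be exceptional, and let again $m=k+1$. By Lemma 2.2, $n\ge3$. Since $\binom{k+n}{n}+n\le\binom{m+n}{n}$, inequality (1) gives
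$$\Big(\frac d{m+n}\Big)^n\le\prod_{j=1}^n\frac{d+j}{m+j}\le s+n-1.\tag{6}$$
It is enough to prove
$$s+n-1<(36n^4)^n.\tag{7}$$
Indeed, (6) and (7) give $s<(36n^4)^n$ and $d<36n^4(k+n+1)$, so neither hypothesis of the theorem holds.

*Case 1: $m<2n^3$.* By Appendix, A.4, we have $2\rho^2<(36n^4)^n$. So (7) follows from (3).

*Case 2: $m\ge2n^3$.* Set $\tau=d/m$. Lemma 4.2 and Theorem 4.3 give
$$s+n-1\le\Big(1-\frac1n\Big)\big((\tau+3n-3)^n+n\big)\le\Big(1-\frac1{n^2}\Big)^n(\tau+3n)^n .$$
Combining this with (6), we get
$$\Big(1-\frac1{2n^2}\Big)\tau\le\frac{m\tau}{m+n}\le\Big(1-\frac1{n^2}\Big)(\tau+3n).$$
Hence $\tau<6n^3$, and $s+n-1<(6n^3+3n)^n<(36n^4)^n$. $\square$

**Corollary 4.4.** *For given $k,n\ge2$ and all sufficiently large $d$, no secant variety of $O_{k,n,d}$ is defective.*

*Proof:* By [AH], Theorem 1.1, for large $d$ every generic union of fat points of multiplicity $\le k+2$ in $\mathbb P^n$ has maximal rank in degree $d$. The right hand side of $(*)$ is then the expected codimension, for every $s$. $\square$

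## 5. On Conjecture 2a. The case $n=5$, $s=9$.

We show that Theorem 0.2 needs a hypothesis. The example is built on the elliptic sextic through nine points, which appears in [COV] as the contact locus for sums of nine cubes in six variables.

We use two facts about an elliptic normal curve $E\subset\mathbb P^5$ of degree 6.

- Its normal bundle $\mathcal N$, of rank 4 and degree 36, is semistable ([EL], Section 4). By Atiyah's classification, it is then a successive extension of line bundles of degree 9.
- The homogeneous ideal of its secant variety $\sigma_2(E)$, which has codimension 2, is generated by two cubics $G_1,G_2$ (see [BH], Section 8).

**Proposition 5.1.** *Let $(k,n,d,s)=(2a-1,\,5,\,3a,\,9)$ with $a\geq2$. Then*
$$h^0(\mathcal I_X(d))=a+1,\qquad h^0(\mathcal I_T(d))=0,\qquad h^0(\mathcal I_Y(d))\ge a-35 .$$
*This case is exceptional for all $a\ge36$, and it contradicts Conjecture 2a for $36\le a\le44$.*

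*Proof:* Here $m=2a$. Take generic points $P_1,\dots,P_9\in E$, so that $L=\mathcal O_E(P_1+\dots+P_9)$ is a generic line bundle of degree 9. The bundles
$$\mathcal N\otimes L^{-1}\qquad\text{and}\qquad \operatorname{Sym}^j\mathcal N^*(3a)\otimes L^{-(m-j)}\quad(0\le j<m)$$
are successive extensions of nontrivial line bundles of degree 0. So they have no cohomology.

The vanishing for the first bundle shows that the irreducible family of 9-pointed elliptic normal sextics dominates $(\mathbb P^5)^9$. We may therefore assume that the $P_i$ are generic in $\mathbb P^5$.

Let $f\in(I_X)_d$ be nonzero, with multiplicity exactly $j$ along $E$. It induces a nonzero section of $\operatorname{Sym}^j\mathcal N^*(3a)$ which vanishes to order at least $m-j$ at each $P_i$. Hence $j\ge m$. This bundle is then a successive extension of line bundles of degree $9(m-j)\le0$, so a nonzero section vanishes nowhere. This forces $j=m$ and $f\notin(I_T)_d$.

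Since $f$ has degree $3a$ and multiplicity $2a$ along $E$, Bézout's theorem shows that its derivatives of order $<a$ vanish on every chord of $E$. Symbolic and ordinary powers of a complete intersection agree, so $f\in(G_1,G_2)^a$.

Conversely, $G_1$ and $G_2$ are singular along $E$, because the chords through a point of $E$ span $\mathbb P^5$. Thus $(I_X)_d=\operatorname{Sym}^a\langle G_1,G_2\rangle$, which has dimension $a+1$.

By Lemma 1.3, for $f\in(I_X)_d$ the linear form $F_if_{P_i}$ vanishes on the tangent line to $E$ at $P_i$. So each $F_i$ imposes at most 4 conditions on $(I_X)_d$, and $h^0(\mathcal I_Y(d))\ge a+1-36$.

The right hand side of $(*)$ is $\max\{a-44,0\}$, so $(*)$ is strict for $a\ge36$. For $36\le a\le44$ the right hand side is zero. Then neither (i) nor (ii) holds, and the expected codimension is zero, while $\sigma_9(O_{k,5,d})\ne\mathbb P^N$. $\square$

## APPENDIX: Calculations

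**A.1** *For $m,n\ge3$, the function $\psi$ is nondecreasing on the positive integers, and $\psi(n-1)\le3\big(\rho-n\psi(n-1)\big)$.*

We have $\frac1u\binom{m+u-1}{m}=\frac{(u+1)\cdots(u+m-1)}{m!}$. Hence, for $u\ge1$,
$$\psi(u+1)-\psi(u)=(m-1)\frac{(u+2)\cdots(u+m-1)}{m!}-1\ge\frac{m-1}2-1\ge0 .$$
Set $c=\frac1{n-1}\binom{m+n-2}{m}$. Then $\psi(n-1)=c+1$ and $\rho=(m+n-1)c$. The number $c$ increases with $m$, so $c\ge\frac{n(n+1)}6\ge\frac{2n}3\ge2$. Therefore
$$\rho-n\psi(n-1)=(m-1)c-n\ge2c-\frac32c=\frac c2\ge\frac{c+1}3 .$$

**A.2** *In the notation of Theorem 4.3, $\sum_{l=1}^tq_l^{\,\nu}\le(1-\frac1n)(\frac dm+3n-3)^n$.*

Set $c=3\nu-2=3n-5$. By Hölder's inequality,
$$q_l\le t^{1-\lambda}l^\lambda+c\le(t+c)^{1-\lambda}(l+c)^\lambda .$$
Since $\nu\lambda=1/\nu$, we get
$$\sum_{l=1}^tq_l^{\,\nu}\le(t+c)^{\nu-1/\nu}\int_0^{t+c+1}\xi^{1/\nu}\,d\xi\le\frac{\nu}{\nu+1}\,(t+c+1)^{\nu+1}.$$
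Finally, $t+c+1\le\frac dm+3n-3$.

**A.3** *In the notation of Theorem 4.3, $(1-\lambda)\sum_{l=j+1}^t\frac1{r_l}\le1-(j/t)^{1-\lambda}$ for $0\le j<t$.*

For $\lambda=1$ both sides are zero. For $\lambda<1$ the left hand side is
$$(1-\lambda)\,t^{\lambda-1}\sum_{l=j+1}^tl^{-\lambda}\le(1-\lambda)\,t^{\lambda-1}\int_j^t\xi^{-\lambda}\,d\xi=1-(j/t)^{1-\lambda}.$$

**A.4** *If $n\ge3$ and $m<2n^3$, then $2\rho^2<(36n^4)^n$.*

Since $n!\ge2(n/e)^n$, we have
$$2\rho\le2\binom{m+n}{n}\le\frac{2(m+n)^n}{n!}\le\Big(\frac{e(m+n)}n\Big)^n<\big(e(2n^2+1)\big)^n<(6n^2)^n .$$
The last step uses $2n^2+1\le\frac{19}9n^2$ and $\frac{19}9e<6$. Squaring gives the claim.
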